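\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ds}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On $K_2$ of one-dimensional local rings via Dennis--Stein symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Krishna's theorems that the Artinian Geller conjecture and Berger's conjecture each imply Geller's conjecture. Both rest on one computation with Dennis--Stein symbols. We also show that, for an individual ring, the second implication requires differentials over $\Q$ and can fail for differentials over the ground field.
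\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic zero and $(A,\m)$ is a one-dimensional local domain, essentially of finite type over $K$, with fraction field $F$. Its normalisation $B$ is a semilocal principal ideal domain, finite over $A$. Let $t$ generate the Jacobson radical of $B$ and put $I_n=t^nB$. Then $I_n\subset\m$ for large $n$.

If $A$ is regular, $K_2(A)\to K_2(F)$ is injective by a theorem of Dennis and Stein \cite{DS}. Geller \cite{G} asked about the converse. We state her conjecture, and the two below, as they appear in Krishna's paper \cite{K}.

\begin{conjecture}[Geller]
The map $K_2(A)\to K_2(F)$ is injective only when $A$ is regular.
\end{conjecture}

Geller settled the seminormal case. Krishna proposed to attack the general case through the following Artinian statement.

\begin{conjecture}[AGC]
Let $S$ be a finite-dimensional $K$-algebra all of whose ideals are principal, and $R\subset S$ a subalgebra. If $K_2(R)$ injects into $K_2(S)$, then all ideals of $R$ are principal.
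\end{conjecture}

Our first result contains \cite[Theorem 1.1]{K}, whose proof takes $K$ algebraically closed and $A/\m=K$.

\begin{theorem}\label{thm1}
If $K_2(A)\to K_2(F)$ is injective, then so is $K_2(A/I_n)\to K_2(B/I_n)$ whenever $I_n\subset\m$. Consequently AGC implies Geller's conjecture. When $A/\m$ is finite over $K$, only AGC over $K$ itself is needed.
\end{theorem}

The other main result of \cite{K} concerns a question of Berger \cite{B}.

\begin{conjecture}[Berger]
For all $K$ and $A$ as above, $\Omega_{A/K}$ is torsion-free only when $A$ is regular.
\end{conjecture}

\begin{theorem}\label{thm2}
If $\Omega_{A/\Q}$ has non-zero torsion, then $K_2(A)\to K_2(F)$ is not injective. Consequently Berger's conjecture, as just stated, implies Geller's conjecture.
\end{theorem}

The proofs in \cite{K} use birelative Hochschild and cyclic homology, Andr\'e--Quillen homology, Adams operations, and the comparison theorems of Goodwillie and Corti\~nas. Morrow \cite{M} obtained more general Mayer--Vietoris sequences from the pro-excision theorem of Geisser and Hesselholt. Here neither $K_3$ nor any homology theory appears. Theorem~\ref{thm1} needs only the standard generators of $K_2$. Theorem~\ref{thm2} also uses the classical description of $K_2$ of a split nilpotent ideal.

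The reduction to Artinian rings is due to Corti\~nas, Geller and Weibel \cite{CGW} for differentials, and to Krishna for $K_2$. Our Proposition~\ref{MV} is a form of \cite[Lemma 3.1]{K}, and the new point is its direct proof. The closest ancestor of that proof is the excision theorem of Geller and Roberts \cite{GR}, recalled in \cite[\S1]{CGW}. The idea that symbols modulo those coming from $A$ behave like $I_n\otimes\Omega_{B/A}$ comes from that work and from \cite{GW}.

The argument in \cite{K} aims at more than an implication between conjectures. It deduces Geller's conjecture for one ring $A$ from torsion in $\Omega_{A/K}$, by passing to $\Omega_{A/\Q}$ through \cite[Lemma 2.8]{K}. That lemma is incorrect (Example~\ref{ex}). Under the printed hypotheses, the ring-by-ring statement is itself false.

\begin{theorem}\label{thm3}
There is a singular one-dimensional local domain $A$, essentially of finite type over $\C$, such that $\Omega_{A/\C}$ has non-zero torsion, $\Omega_{A/\Q}$ is torsion-free, and $K_2(A)\to K_2(F)$ is injective.
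\end{theorem}

\begin{remark}
The residue field of this ring is $\C(z)$. Thus Geller's and Berger's conjectures fail in the generality printed above, although Berger's usual conjecture, for closed points of curves, is unaffected. A variant disproves AGC over $\C$. The useful content of Theorems~\ref{thm1} and~\ref{thm2} therefore lies in their first sentences.

We leave one question open: if $A/\m=K$ is algebraically closed, does torsion in $\Omega_{A/K}$ alone force $K_2(A)\to K_2(F)$ to have a kernel? We prove this only for curves defined over $\overline\Q$. In particular we do not claim \cite[Corollary 1.3]{K}, which depends on the incorrect lemma.
\end{remark}

Sections 2--4 prove Theorems~\ref{thm1} and~\ref{thm2}, and make no use of the examples in Section~5.

\section{Some results on Dennis--Stein symbols}

This section recalls the facts we need about $K_2$ and proves the key lemma. Rings are commutative, $K_2$ is written additively, and $\Omega_R$ means $\Omega_{R/\Q}$.

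For $a,b\in R$ with $1-ab$ a unit, there is a natural symbol $\ds{a,b}\in K_2(R)$. Whenever the terms are defined,
\begin{align}
\ds{a,b}&=-\ds{b,a},\tag{D1}\\
\ds{a,b}+\ds{a,c}&=\ds{a,b+c-abc},\tag{D2}\\
\ds{a,bc}&=\ds{ab,c}+\ds{ac,b}.\tag{D3}
\end{align}
In particular $\ds{0,b}=0$. We use two standard results.

\begin{itemize}
\item[(F1)] If $R$ is local, the symbols generate $K_2(R)$. If $J$ is an ideal in the Jacobson radical of any ring $R$, the symbols $\ds{a,b}$ with $a\in J$ generate $\Ker(K_2(R)\to K_2(R/J))$. See \cite[III.5.11 and III.5.11.1]{W}.
\item[(F2)] If $J$ is a nilpotent ideal of a $\Q$-algebra $R$ and $R\to R/J$ splits, there is an isomorphism, natural in $(R,J)$,
\[
\Ker\bigl(K_2(R)\to K_2(R/J)\bigr)\cong\Ker\bigl(\Omega_R\to\Omega_{R/J}\bigr)/dJ .
\]
See \cite[3.12]{MS}, which extends \cite{Bl}. By Cohen's theorem this applies to an Artinian $\Q$-algebra and its radical.
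\end{itemize}

In this section and the next we use only the following hypotheses: $(A,\m)$ is a local $\Q$-algebra, $B\supset A$ is finite over $A$ with Jacobson radical $tB$, and $I=t^nB\subset\m$.

\begin{lemma}\label{key}
Let $H\subset K_2(B)$ be generated by the $\ds{a,b}$ with $a\in I$ and $b\in A$. Then $\ds{a,b}\in H$ for all $a\in I$ and $b\in B$.
\end{lemma}

\begin{proof}
For $a\in I$ and $b\in B$, let $[a,b]$ be the class of $\ds{a,b}$ modulo $H$. Thus $[I,A]=0$, and (D3) reads
\begin{equation}\label{leib}
[a,bc]=[ab,c]+[ac,b].
\end{equation}
If $b\in I$, the first and last terms vanish. Hence $[t^{2n}B,B]=0$.

By (D2), if $x\in I$ or $y,z\in I$, then
\[
\ds{x,y}+\ds{x,z}-\ds{x,y+z}=\Bigl\langle x,\ \frac{-xyz}{1-x(y+z)}\Bigr\rangle .
\]
The last entry lies in $I$ in the first case and in $t^{2n}B$ in the second. Either way the right side lies in $H$, so $[a,b]$ is additive in each variable. Together with \eqref{leib} and $[I,A]=0$, this gives the chain rule
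\begin{equation}\label{chain}
[a,f(b)]=[af'(b),b]\qquad\text{for } f\in A[X].
\end{equation}

We now show that $[t^mB,B]=0$ for $m=2n,2n-1,\dots,n$. The case $m=2n$ is done. Suppose $m\ge n$ and $[t^{m+1}B,B]=0$. For $c\in B$, repeated use of (D3), followed by (D1), gives
\[
(m+1)\ds{ct^m,t}=\ds{c,t^{m+1}}=-\ds{t^{m+1},c}\in H .
\]
So $[(m+1)ct^m,t]=0$. Since $m+1$ is invertible in $B$, we get $[t^mB,t]=0$.

Now let $b\in B$. The ring $B/tB$ is reduced and finite over the field $A/\m$ of characteristic zero, so the minimal polynomial of $b$ in $B/tB$ is separable. Lift it to $f\in A[X]$. Then $f(b)=tc$ for some $c\in B$, and $f'(b)$ is a unit of $B$. For $a\in t^mB$, equations \eqref{chain} and \eqref{leib} give
\[
[af'(b),b]=[a,tc]=[at,c]+[ac,t]=0 .
\]
As $af'(b)$ runs through $t^mB$, the induction is complete.
\end{proof}

\section{A Mayer--Vietoris sequence for $K_2$}

The lemma lets us lift classes from the Artinian quotients.

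\begin{proposition}\label{MV}
The sequence
\[
K_2(A)\lra K_2(B)\oplus K_2(A/I)\lra K_2(B/I)
\]
is exact. In particular, $\Ker(K_2(A)\to K_2(B))$ maps onto $\Ker(K_2(A/I)\to K_2(B/I))$.
\end{proposition}

\begin{proof}
Let $\beta\in K_2(B)$ and $\xi\in K_2(A/I)$ have the same image in $K_2(B/I)$. Symbols over $A/I$ lift to $A$, so by (F1) $\xi$ lifts to some $\alpha\in K_2(A)$. The difference between $\beta$ and the image of $\alpha$ dies in $K_2(B/I)$. By (F1) and Lemma~\ref{key}, it lies in $H$. It is therefore the image of an integral combination $\gamma\in K_2(A)$ of symbols $\ds{a,b}$ with $a\in I$ and $b\in A$. These symbols die in $K_2(A/I)$, so $\alpha+\gamma$ maps to $(\beta,\xi)$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
The map $K_2(A)\to K_2(F)$ factors through $K_2(B)$, so the first assertion follows from Proposition~\ref{MV}.

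If $A/\m$ is not finite over $K$, enlarge $K$ inside $A$ by adjoining lifts of a transcendence basis of $A/\m$. Choose $n$ with $I_n\subset\m^2$. Then $A/I_n$ is a subalgebra of the finite-dimensional principal ideal algebra $B/I_n$. If $K_2(A)\to K_2(F)$ is injective, the first assertion and AGC show that $\m/I_n$ is principal. By Nakayama's lemma $\m$ is principal, so $A$ is regular.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Let $\omega\in\Omega_A$ be a non-zero torsion element. It dies in $\Omega_B$, which is torsion-free because $B$ is essentially smooth over $K$. It also dies in $\Omega_{A/\m}$, which injects into $\Omega_{B/tB}$ by separability. So, whenever $I_n\subset\m$, (F2) turns $\omega$ into an element
\[
\omega_n\in\Ker\bigl(K_2(A/I_n)\to K_2(B/I_n)\bigr).
\]
By Theorem~\ref{thm1} it suffices to show that some $\omega_n$ is non-zero.

Suppose $\omega_n=0$. The kernel of $\Omega_A\to\Omega_{A/I_n}$ is $dI_n+I_n\Omega_A$, so $\omega\in da+I_n\Omega_A$ for some $a\in\m$. Since $\omega$ dies in $\Omega_B$, we have $da\in t^n\Omega_B$. The completion of $B$ at any maximal ideal is a power series ring $L[[t]]$. In it, $a$ has no constant term and $da/dt$ is divisible by $t^n$, so $a$ is divisible by $t^{n+1}$. Hence $a\in I_n$ and
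\[
\omega\in dI_n+I_n\Omega_A .
\]
Fix $r$ with $I_r\subset\m$. Then $I_{rs}\subset\m^s$, so $\omega_{rs}=0$ forces $\omega\in\m^{s-1}\Omega_A$. The module $\Omega_A$ is a free module modulo finitely many relations, hence the direct sum of a free module and a finitely generated one. By Krull's intersection theorem $\bigcap_s\m^s\Omega_A=0$. Thus $\omega_{rs}\ne0$ for large $s$, which proves the first assertion.

Now assume Berger's conjecture, and let $A$ be singular. Write $A=(K[X_1,\dots,X_N]/J)_{\mathfrak p}$. Choose a finitely generated subfield $K_0\subset K$ containing the coefficients of generators of $J$ and $\mathfrak p$, and let $(A_0,\m_0)$ be the corresponding local ring over $K_0$. Then $A$ is a localisation of $A_0\otimes_{K_0}K$, it is faithfully flat over $A_0$, and $\m=\m_0A$. So $A_0$ is a singular one-dimensional local domain, essentially of finite type over $\Q$. By Berger's conjecture $\Omega_{A_0}$ has non-zero torsion.

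Since $K$ is a filtered union of smooth $K_0$-algebras, the map $A\otimes_{A_0}\Omega_{A_0}\to\Omega_A$ is injective. By faithful flatness $\Omega_A$ has non-zero torsion, and the first assertion applies.
\end{proof}

\begin{remark}
If $K_0$ can be taken algebraic over $\Q$, then $\Omega_{A/K}=A\otimes_{A_0}\Omega_{A_0}$. Torsion in $\Omega_{A/K}$ then gives torsion in $\Omega_{A_0}$. So in this case Berger's conjecture for the single ring $A$ implies Geller's conjecture for $A$.
\end{remark}

\section{Why the differentials must be absolute}

Lemma 2.8 of \cite{K} asserts that the torsion of $\Omega_A$ maps onto that of $\Omega_{A/K}$. This already fails at a closed point of a plane curve.

\begin{example}\label{ex}
Let $\lambda\in\C$ be transcendental, and let $A$ be the local ring at the origin of the irreducible curve $f=x^4+\lambda x^2y^2+y^4+x^5=0$. Each of $\Omega_{A/\C}$ and $\Omega_A$ is a free module modulo the single relation $df$. Their torsion submodules are therefore $(A:_F\mathfrak a)/A$ and $(A:_F\mathfrak b)/A$, where $\mathfrak a=(f_x,f_y)$ and $\mathfrak b=(f_x,f_y,f_\lambda)$. Comparing terms of degree at most four shows that $f_\lambda=x^2y^2\notin\mathfrak a$. Since $A$ is Gorenstein, $(A:_F\mathfrak b)$ is strictly smaller than $(A:_F\mathfrak a)$.
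\end{example}

The ring in Theorem~\ref{thm3} is a form of the cone over sixteen generic self-associated points of $\mathbb P^7$. Stevens \cite{S} showed that this cone is not smoothable. We need the following related property.

\begin{lemma}\label{fano}
Over an algebraically closed field of characteristic zero, consider the $8$-dimensional subspaces $V$ of $16$-space that are isotropic for $\sum u_i^2$. Let $p_i\in V^*$ be the coordinate functions. For $V$ in a dense open subset of this variety, the relation $\sum p_i^2\ell_i=0$ with $\ell_i\in V^*$ forces $\ell_1=\dots=\ell_{16}$.
\end{lemma}

\begin{proof}
The condition says that $(V^*)^{16}/\text{diagonal}\to S^3V^*$ is injective, so it is open. It is preserved by changing the sign of one coordinate, which interchanges the two components of the variety. So one example suffices.

Let $V$ have coordinates $x_a$ indexed by $a\in\mathbb F_2^3$, and put $y_\alpha=\sum_a(-1)^{\alpha\cdot a}x_a$. Since $\sum y_\alpha^2=8\sum x_a^2$, the forms $x_a$ and $y_\alpha/\sqrt{-8}$ embed $V$ as an isotropic subspace. Suppose
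\[
\Phi=\sum_a x_a^2\ell_a=\tfrac18\sum_\alpha y_\alpha^2\ell'_\alpha .
\]
Fourier inversion turns the first sum into
\[
\Phi=\sum_{\nu}h_\nu\sum_\alpha y_\alpha y_{\alpha+\nu},\qquad h_\nu=\tfrac1{64}\sum_a(-1)^{\nu\cdot a}\ell_a .
\]
Fix $\sigma\in\mathbb F_2^3$, and let $\phi(\nu)$ be the coefficient of $y_{\sigma+\nu}$ in $h_\nu$. If $\nu_1,\nu_2,\nu_3$ are non-zero with sum zero, the squarefree monomial $\prod_i y_{\sigma+\nu_i}$ has coefficient $2\sum_i\phi(\nu_i)$ in $\Phi$. The second expression for $\Phi$ shows that this coefficient vanishes.

Thus $\phi$ sums to zero on each line of the Fano plane. Adding over all seven lines gives $\sum_{\nu\ne0}\phi(\nu)=0$. Adding over the three lines through $\nu$ then gives $2\phi(\nu)=0$. As $\sigma$ was arbitrary, $h_\nu=0$ for $\nu\neq0$, so all the $\ell_a$ equal one form $\ell$. Then $\sum y_\alpha^2(\ell'_\alpha-\ell)=0$, whence every $\ell'_\alpha=\ell$.
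\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
{\it The ring.} Put $k=\C(z)$ and $L=k[\theta]/(\theta^{16}-\theta-z)=\C(\theta)$. Let $\tau:L\to k$ be the coefficient of $\theta^{15}$ in the basis $1,\dots,\theta^{15}$, and let $W=\Ker\tau$. The form $\tau(uv)$ is non-degenerate and defined over $\Q(z)$. The elements $e_i=\theta^i$, $0\le i\le7$, span an isotropic subspace. Choose $e_j^*\in\Q(z)[\theta]$ with $\tau(e_ie_j^*)=\delta_{ij}$ and $\tau(e_i^*e_j^*)=0$.

Let $(\mu_{ij})$ be a skew-symmetric complex matrix whose $28$ entries above the diagonal are algebraically independent. The elements $v_i=e_i+\sum_j\mu_{ij}e_j^*$ span an isotropic $k$-subspace $V\subset L$. We claim that
\begin{equation}\label{span}
\text{the tensors } v^2\otimes v,\ v\in V,\ \text{ span } W\otimes_kV .
\end{equation}
This may be checked over $\bar k$, where $L$ becomes $\bar k^{16}$ and $\tau(u)=\sum\epsilon_iu_i$ with $\epsilon_i\neq 0$ algebraic over $\Q(z)$. The $\mu_{ij}$ are coordinates on an open cell of the variety of maximal isotropic subspaces, and they are algebraically independent over $\Q(z)$. So Lemma~\ref{fano} applies to $V$, with $p_i=\sqrt{\epsilon_i}\,u_i$. Any linear form on $W\otimes V$ can be written $u\otimes v\mapsto\sum\epsilon_iu_i\ell_i(v)$. If it kills every $v^2\otimes v$, the $\ell_i$ are all equal, so the form is zero. This proves \eqref{span}.

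In particular the products of elements of $V$ span $W$. Also $VW=L$. Indeed, if $\tau(uVW)=0$, then $uV\subset W^\perp=k$. If $uV\ne0$, then $u$ is a unit and $\dim V=1$, which is false. So $uV=0$; then $uW=0$, so $u\in k$ and $u=0$. Therefore
\[
R=k[Vt]=k\oplus Vt\oplus Wt^2\oplus t^3L[t]\ \subset\ S=L[t].
\]
Let $A$ be the local ring of $R$ at its vertex. It is a singular one-dimensional domain, its normalisation is $B=S_{(t)}$, and $\m^r=t^rB$ for $r\ge3$. Put $x_i=v_it$ and $\kappa_{il}=x_i\,dx_l-x_l\,dx_i$.

\smallskip
{\it Differentials over $\C$.} The $28$ forms $\kappa_{il}$, $i<l$, map into $t^2\Omega_{L/\C}$, which has dimension $16$ over $k$. So some non-trivial $k$-linear combination of them dies in $\Omega_{B/\C}$, and is torsion. It is non-zero, because its exterior derivative has non-zero image in $\Omega^2_{A/k}\otimes_Ak=\Lambda^2(\m/\m^2)$.

\smallskip
{\it Differentials over $\Q$.} We show that $\Omega_R\to\Omega_S$ is injective, so that $\Omega_A$ is torsion-free. Let $\iota$ be contraction with $t\,\partial/\partial t$, so that $\iota(dr)=jr$ for $r\in R_j$.

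By \eqref{span}, the degree three part of $\Omega_{R/k}$ is spanned by the forms $x^2dx=d(x^3)/3$ with $x\in R_1$. It thus equals $dR_3$, and $\iota$ is injective on it. Hence $xy\,dw=xw\,dy$ in $\Omega_{R/k}$ for $x,y,w\in R_1$. For $j\ge3$ and $w_i\in R_1$, the form $w_1\cdots w_{j-1}dw_j\in\Omega_{R/k}$ is then symmetric in the $w_i$, so it equals $d(w_1\cdots w_j)/j$. It follows that every $\omega\in\Omega_R$ of degree $j\ge1$ can be written
\[
\omega=dr+\sum_{i<l}c_{il}\kappa_{il}+\rho .
\]
Here $r\in R_j$, the $c_{il}\in k$ vanish unless $j=2$, and $\rho$ comes from $R_j\otimes_k\Omega_k$.

Suppose $\omega$ dies in $\Omega_S$. Applying $\iota$ gives $r=0$. If $j=2$, extend $\partial=\partial/\partial\mu_{il}$ to a derivation of $\C$, and then to $S$ by $\partial\theta=\partial t=0$. It preserves $k$, so it contracts $\rho$ into $Wt^2$. Since $\tau(v_a\,\partial v_b)=\partial\mu_{ba}$, contracting $\omega$ with $\partial$ and applying $\tau$ gives $-2c_{il}=0$. Finally $R_j\otimes_k\Omega_k$ injects into $\Omega_S=(S\otimes_k\Omega_k)\oplus S\,dt$. This shows $\rho=0$, and also settles degree zero.

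We note a consequence. If $\omega\in\Omega_R$ has degree $j\ge1$ and becomes $ds$ in $\Omega_S$ with $s\in S_j$, then $js=\iota\omega\in R$. Thus
\begin{equation}\label{inj}
\Omega_R/dR\lra\Omega_S/dS\quad\text{is injective in positive degrees.}
\end{equation}

{\it The group $K_2$.} We use a consequence of \cite[Theorem 0.1]{M}: if a reduced one-dimensional Noetherian local ring $A$ contains a field and has finite normalisation $B$, and the quotient map from $B$ to $B$ modulo its Jacobson radical splits, then $K_2(A)\to K_2(B)\oplus K_2(A/\m^r)$ is injective for large $r$.

Let $\xi\in K_2(A)$ die in $K_2(F)$, and hence in $K_2(B)$ by \cite{DS}. It suffices to show that $\xi$ dies in $K_2(R/t^rS)$ for each $r\ge3$.

First, $K_2(k)\to K_2(L)$ is injective. For every $a\in\C$, the polynomial $\theta^{16}-\theta-a$ has a simple root, since its only possible multiple root is $-16a/15$, of multiplicity two. So an element of the kernel has trivial tame symbol at every $z=a$. By Milnor's exact sequence \cite[III.6]{W} it comes from $K_2(\C)$, which injects into $K_2(\C(\theta))$.

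It follows that $\xi$ dies in $K_2(k)$. By (F2), its image in $K_2(R/t^{r+1}S)$ is a class in the positive-degree part of $\Omega_{R/t^{r+1}S}$ modulo exact forms. In degrees at most $r$, passing to the quotient by $t^{r+1}S$ changes neither $\Omega_R/dR$ nor $\Omega_S/dS$. By \eqref{inj}, the components of this class in those degrees vanish. Since $\Omega_{R/t^rS}$ is zero in degrees above $r$, the image of $\xi$ in $K_2(R/t^rS)$ is zero.
\end{proof}

\begin{remark}
Take instead $z=0$ and $k=\C$, so that $L=\C^{16}$ and $A$ is the reduced local ring of sixteen lines through the origin of $\C^8$. Now $K_2(k)\to K_2(L)$ is split injective, and the same proof shows that $K_2(A)\to K_2(B)$ is injective. By Proposition~\ref{MV}, so is $K_2(A/t^3B)\to K_2(B/t^3B)$. As $A/t^3B$ has embedding dimension $8$, AGC fails over $\C$.
\end{remark}

\end{document}
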